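# $p$-adic Differential Operators on $U(n,n)$ via Kummer Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper aims to give a short proof of E. Eischen's main theorem on $p$-adic differential operators for vector-valued automorphic forms on $U(n,n)$. The theorem describes their action on $q$-expansions and compares their values at CM points with those of the Maass–Shimura operators. Over $\mathbb C$, one computes the Gauss–Manin connection by covering an abelian variety with a torus. We show that the same computation works modulo $p^m$, with a finite étale covering in place of the torus and Kummer classes in place of its characters.

## 1. Introduction

We reprove the main result of [E], which extends work of N. Katz [K1] to unitary groups. It has three parts.

1. In the canonical frame on the Igusa tower, the $p$-adic differential operator is a vector-valued analogue $\theta$ of $q\frac{d}{dq}$ (Theorem 5.1 below; [E, Theorem 9.2]).
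2. The iterates of the $C^\infty$ and $p$-adic operators take arithmetic values wherever the relevant splitting of the Hodge filtration is arithmetic (Theorem 6.1; [E, Theorems 8.2, 8.3, 9.1, 9.7]).
3. At the ordinary CM points considered in [E], the two values agree (Theorem 7.1; [E, Section 10]).

We allow every $n\ge 1$, every split prime $p$, and every algebraic weight.

### 1.1 Motivation

The difficulty is to compute the Gauss–Manin connection $\nabla$ on the canonical differentials. The answer has the shape
$$\nabla\omega_{\mathrm{can}}=\sum \eta\otimes d\log q, \tag{1.1}$$
where the $\eta$ are horizontal and span the unit root submodule.

In [K1, E], that submodule is supplied by Dwork's theory. One then computes Frobenius on the Mumford object, descends it to a number ring, and checks an identity over $\mathbb C$. The Kodaira–Spencer map of the Mumford object is a further input. The $F$-crystal argument of P. Deligne [De] shortens the first steps, but the Kodaira–Spencer map at the cusp must still be found separately, as in [FC, III.9].

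Later treatments have wider goals. The one in [EFMV] quotes Katz's computation of $\nabla$ in Serre–Tate coordinates [K2]. S. Howe [Ho] uses the crystalline connection on a big Igusa variety, and [GHH] extends his results to Hodge type. For inert $p$, E. de Shalit and E. Goren [dSG] define the operator by the trivial connection on the Igusa tower, without a unit root splitting.

Our proof rests on one observation. If $N=p^m$ vanishes on the base, then $d\log$ kills $N$-th powers, so a "character" defined only up to $N$-th powers still has a logarithmic differential. Kummer theory provides such characters on the étale covering $A/A[N]^0\to A$. One Čech coboundary on this covering gives (1.1) over the whole Igusa tower. It yields the unit root splitting and the Kodaira–Spencer map at the cusps together. We use no crystals, no Serre–Tate theory, no de Rham theory of degenerations, no $q$-expansion principle, and no transfer of identities from $\mathbb C$. What we quote is the background needed to state the theorems.

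Formula (1.1) is Katz's [K1, K2]; our contribution is its proof in Section 4. Several ingredients of that proof have precedents. Kummer classes serve as periods in Serre–Tate theory, in [Ho], and in work of J. F. Voloch in characteristic $p$ [Vo]. Logarithmic differentials attached to torsion points appear in [Co], and their horizontality modulo $p^m$ in [AI]. S. Mochizuki [Mo] uses the Verschiebung to study universal extensions of ordinary elliptic curves.

We claim no novelty for the remaining steps, which are included to make the proof complete. Proposition 3.2 is the calculation of [Ha, E]. Section 6 uses the viewpoint of nearly holomorphic forms [Ur, Li, Fo, GHH], and Section 7 is Katz's argument [K1, 5.1.27].

### 1.2 Organization of the paper

Section 2 defines the operators. Section 3 computes $\nabla$ from a covering and treats the complex case. Section 4 does the same on the Igusa tower. Sections 5 through 7 deduce the three parts of the main result.

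### 1.3 Notation

Let $\mathcal K\subset\mathbb C$ be an imaginary quadratic field in which $p$ splits, and write $\mathcal O_{\mathcal K}=\mathbb Z[\alpha]$. All base rings are $\mathcal O_{\mathcal K}\otimes\mathbb Z_{(p)}$-algebras, so $\alpha-\bar\alpha$ is a unit in them. We write $R_0$ for a $p$-adically complete base ring, and $\mathbf i=\sqrt{-1}$.

Let $Y=\mathcal O_{\mathcal K}^n$, with a $\mathbb Z$-basis $\gamma_1,\dots,\gamma_{2n}$ and dual basis $\phi_1,\dots,\phi_{2n}$. Over any base ring $R$, the functions $y\mapsto y_i$ and $y\mapsto\bar y_i$ also form a basis of $\mathrm{Hom}_{\mathbb Z}(Y,R)$, so we may compare their coefficients. For $y,y'\in Y$, define a Hermitian matrix by
$$h(y,y')_{ij}=\bar y'_i\,y_j+\bar y_i\,y'_j .$$

## 2. Automorphic forms and differential operators

Let $\mathcal M$ be the smooth PEL moduli scheme for $GU(n,n)$ at a neat level prime to $p$. Let $\pi:A\to\mathcal M$ be its universal abelian scheme, with prime-to-$p$ polarization $\lambda$ and $\mathcal O_{\mathcal K}$-action $\iota$. Write $\Omega$ for the differentials of $\mathcal M$ over the base ring, and put
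$$\underline\omega=\pi_*\Omega^1_{A/\mathcal M}\subset H=H^1_{DR}(A/\mathcal M).$$
We have $H=H^+\oplus H^-$, where $\iota(a)^*$ acts by $a$ and $\bar a$ respectively. Both summands are stable under $\nabla$, and $\underline\omega^\pm=\underline\omega\cap H^\pm$ has rank $n$.

The identifications $H/\underline\omega=R^1\pi_*\mathcal O_A=\mathrm{Lie}\,A^\vee\cong\mathrm{Lie}\,A$, the last through $\lambda$, give a perfect pairing $\langle\ ,\ \rangle$ between $\underline\omega$ and $H/\underline\omega$. The Kodaira–Spencer map is $KS(u\otimes v)=\langle v,\nabla u\rangle$. It restricts to an isomorphism $\underline\omega^-\otimes\underline\omega^+\cong\Omega$ [La, Proposition 2.3.5.2].

An algebraic representation $\rho$ of $GL_n\times GL_n$ determines a vector bundle $\mathcal E_\rho$ associated with $(\underline\omega^-,\underline\omega^+)$. Its sections are the automorphic forms of weight $\rho$. Their coordinates in a frame $\ell$ satisfy $f(\ell c)=\rho(c)^{-1}f(\ell)$. Let $\tau$ be the tensor product of the two standard representations, with basis $T_i\otimes T_j$. Thus $\mathcal E_\tau=\underline\omega^-\otimes\underline\omega^+$.

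A *splitting* is an $\mathcal O_{\mathcal K}$-stable complement to $\underline\omega$ in $H$. Let $\mathcal F$ be a sheaf of $\mathcal O_{\mathcal M}$-algebras with a derivation $d:\mathcal F\to\mathcal F\otimes\Omega$ extending the usual one. A splitting $U\subset H\otimes\mathcal F$ is *horizontal* if $\nabla U\subset U\otimes\Omega$. In that case $\nabla$ induces connections on $\underline\omega^\pm\cong (H/U)^\pm$, and hence a connection $\nabla_U$ on each $\mathcal E_\rho\otimes\mathcal F$. Set
$$D_U=(1\otimes KS^{-1})\circ\nabla_U:\ \mathcal E_\rho\otimes\mathcal F\longrightarrow\mathcal E_{\rho\otimes\tau}\otimes\mathcal F,$$
and write $D_U^r$ for the $r$-fold composite.

Taking $C^\infty$ functions, with $d=\partial$ and $U=\overline{\underline\omega}$, gives an operator $D_\infty$. Taking functions on the Igusa tower and the unit root splitting gives $D_p$. We prove below that both splittings are horizontal.

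**Remark 2.1.** In [E], one iterates $KS^{-1}\circ\nabla$ on tensor powers of $H^\pm$ and reduces modulo $U$ only at the end. This also gives $D_U^r$. Indeed, the kernel of the reduction is spanned by tensors having a factor in $U$, and the product rule preserves it.

## 3. The Gauss–Manin connection and coverings

### 3.1 A coboundary

Let $S$ be smooth over a ring $k$, let $A/S$ be an abelian scheme, and let $V:G\to A$ be an étale Galois covering with abelian group $\Gamma$. The discussion applies equally to complex manifolds. We work locally on $S$.

De Rham cohomology can be computed in the étale topology, so it receives classes from the Čech–de Rham complex of $V$. This is the complex of group cochains $C^a(\Gamma,\Omega^b_{G/S}(G))$, with differential $\mathbf d=d+(-1)^b\delta$. For $a=0$ we have $(\delta x)(\gamma)=\gamma^*x-x$.

For $\phi\in\mathrm{Hom}(\Gamma,k)$, let $\eta(\phi)\in H^1_{DR}(A/S)$ be the class of the cocycle $-\phi$. For a character $\psi$ of $\Gamma$, let $L(\psi)$ be the line bundle on $A$ with factor of automorphy $\psi^{-1}$. Its local sections are the functions $s$ on $G$ with $\gamma^*s=\psi(\gamma)^{-1}s$.

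Our sign convention for $R^1\pi_*\mathcal O_A=\mathrm{Lie}\,A^\vee$ sends a cocycle $x$ to the factor of automorphy $1+\epsilon x$, where $\epsilon^2=0$. Hence
$$\eta(\phi)\bmod\underline\omega\ =\ L(1+\epsilon\phi)\in \mathrm{Lie}\,A^\vee. \tag{3.1}$$

**Lemma 3.1.** *We have $\nabla\eta(\phi)=0$. Let $\omega\in\underline\omega$, and suppose that $V^*\omega$ lifts to a closed form $\tilde\omega\in\Omega^1_{G/k}(G)$ satisfying*
$$\gamma^*\tilde\omega-\tilde\omega=\sum_j\varphi_j(\gamma)\,\beta_j\qquad(\gamma\in\Gamma),$$
*with $\varphi_j\in\mathrm{Hom}(\Gamma,k)$ and $\beta_j\in\Omega^1_{S/k}$. Then $\nabla\omega=\sum_j\eta(\varphi_j)\otimes\beta_j$.*

*Proof.* Recall the definition of $\nabla$ as a connecting homomorphism [KO]. One lifts a relative cocycle $x$ to a cochain $\tilde x$ of forms over $k$. If $\mathbf d\tilde x=\sum\beta_j\wedge\tilde x_j$, where the $\tilde x_j$ lift relative cocycles $x_j$, then $\nabla[x]=\sum[x_j]\otimes\beta_j$. Here $\mathbf d\phi=0$, and $\mathbf d\tilde\omega=-\delta\tilde\omega=\sum\beta_j\cdot(-\varphi_j)$. ∎

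### 3.2 The example over $\mathbb C$ and Shimura's operators

Each component of $\mathcal M(\mathbb C)$ is uniformized by $\mathcal H_n=\{z\in M_n(\mathbb C):\mathbf i(z^*-z)>0\}$. Up to prime-to-$p$ isogeny, the universal family over $\mathcal H_n$ is
$$A_z=\mathbb C^{2n}/\{(z\bar y+\bar\xi,\ {}^tz\,y+\xi):\xi,y\in Y\},$$
with coordinates $(u^-,u^+)$ [Sh, Section 4]. The torus $G=\mathbb C^{2n}/\{(\bar\xi,\xi)\}$ covers $A_z$ with group $Y$, where $y$ acts by translation by $q(y)=(z\bar y,{}^tz\,y)$. This torus has characters
$$\chi_y(u)=\exp 2\pi\mathbf i\,({}^ty\,u^-+{}^t\bar y\,u^+).$$
With $q^h=\exp(2\pi\mathbf i\,\mathrm{tr}(hz))$, we have
$$\chi_y(q(y'))=q^{h(y,y')}, \tag{3.2}$$
$$\lambda(t)=L\big(y\mapsto\chi_y(t)\big). \tag{3.3}$$
The first formula is a substitution. For the second, the line bundle $\mathcal L$ defining $\lambda$ has factor of automorphy $\chi_y^{-1}$ up to constants. So $t^*\mathcal L\otimes\mathcal L^{-1}$ has factor $\chi_y(t)^{-1}$.

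Put $\omega_i^\pm=2\pi\mathbf i\,du_i^\pm$. The relative form defined by $d\log\chi_y$ is
$$\omega(y)=\sum_i\big(y_i\,\omega_i^-+\bar y_i\,\omega_i^+\big). \tag{3.4}$$
By (3.1) and (3.3), $\eta(\phi)$ corresponds to the tangent vector $t$ with $\chi_y(t)=1+\epsilon\phi(y)$. That is,
$$\langle\omega(y),\eta(\phi)\rangle=\phi(y). \tag{3.5}$$
Lemma 3.1, applied to $\tilde\omega=d\log\chi_y$, now gives $KS(\omega(y)\otimes\omega(y'))=d\log q^{h(y,y')}$. Comparing coefficients, $KS(\omega_i^-\otimes\omega_j^+)=2\pi\mathbf i\,dz_{ij}$.

**Proposition 3.2.** *The splitting $\overline{\underline\omega}$ is horizontal. Put $\Xi=(\mathbf i(\bar z-{}^tz),\ \mathbf i(z^*-z))$. In the frame $(\omega_i^\pm)$,*
$$D_\infty f=\frac1{2\pi\mathbf i}\sum_{i,j}\rho(\Xi)^{-1}\frac{\partial}{\partial z_{ij}}\big(\rho(\Xi)f\big)\otimes T_i\otimes T_j .$$

This is Shimura's operator $D_\rho$ [Sh, Section 12] divided by $2\pi\mathbf i$. That constant is suppressed in [E].

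*Proof.* Regard $\xi,\bar\xi,y,\bar y$ as columns of linear functions on the lattice, hence of horizontal classes. Then
$$du^-=z\bar y+\bar\xi,\qquad \overline{du^+}=z^*\bar y+\bar\xi,\qquad du^+={}^tz\,y+\xi,\qquad\overline{du^-}=\bar z\,y+\xi .$$
The coefficients of $\overline{du^\pm}$ are killed by $\partial$, which proves horizontality. Modulo $\overline{\underline\omega}$,
$$\nabla du^-=dz\,(z-z^*)^{-1}du^-,\qquad\nabla du^+=d({}^tz)\,({}^tz-\bar z)^{-1}du^+ .$$
Transposing, we see that $\nabla_U$ acts on coordinates by $\Xi^{-1}\circ\partial\circ\Xi$. In weight $\rho$ it therefore acts by $\rho(\Xi)^{-1}\circ\partial\circ\rho(\Xi)$. Now apply $KS^{-1}$. ∎

## 4. The Igusa tower and the unit root splitting

### 4.1 The canonical frame

Let $A$ be an ordinary abelian scheme over a base on which $p$ is nilpotent. For a power $N$ of $p$, write $C_N=A[N]^0$ and $A[N]^{\text{ét}}=A[N]/C_N$.

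Let $\mathrm{Ig}_{m,m'}$ be the finite étale cover of the ordinary locus of $\mathcal M_{R_0/p^m}$ classifying $\mathcal O_{\mathcal K}$-linear isomorphisms $Y/p^{m'}\cong A[p^{m'}]^{\text{ét}}$. The Igusa tower $\mathrm{Ig}$ is the formal scheme obtained in the limit. The constructions below are compatible with reduction modulo smaller powers of $p$. So we fix $N=p^m$ and work over $k=R_0/N$ and $S=\mathrm{Ig}_{m,2m}$.

Put $G=A/C_N$, and factor multiplication by $N$ as
$$A\xrightarrow{\ F\ }G\xrightarrow{\ V\ }A .$$
Then $V$ is an étale Galois covering, with group $\ker V=Y/N$ acting by translations.

By descent, $\psi\mapsto L(\psi)$ identifies $\mathrm{Hom}(Y,\mu_N)$ with $\ker V^\vee$. This subgroup of $A^\vee[N]$ is infinitesimal of order $N^{2n}$, so it equals $A^\vee[N]^0=\lambda(C_N)$. We may therefore use (3.3) to *define* characters $\chi_y$ of $C_N$, and they identify $C_N$ with $\mathrm{Hom}(Y,\mu_N)$. The covering $A/C_{N^2}\to A$ factors through $V$, so the same construction extends $\chi_y$ to $C_{N^2}$.

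Since $N=0$ on $S$, the groups $A$ and $C_N\cong\mu_N^{2n}$ have the same cotangent space at the origin. Let $\omega(y)\in\underline\omega$ be the form that restricts to $d\log\chi_y$ on $C_N$. The Rosati condition gives $\iota(a)^*\omega(y)=\omega(\bar ay)$. So (3.4) defines bases $(\omega_i^\pm)$ of $\underline\omega^\pm$, which make up the canonical frame $\omega_{\mathrm{can}}$. Formula (3.5) holds here too, since it follows from (3.1) and (3.3) alone.

### 4.2 The unit root splitting

Let $U\subset H$ be the span of the classes $\eta(\phi)$ attached to $V$. It does not depend on the trivialization of $A[N]^{\text{ét}}$, so it descends to the ordinary locus.

Let $\sigma$ be the endomorphism of $\mathrm{Ig}$ classifying $A/C_p$. Frobenius is the map $\Phi:\sigma^*H\to H$ given by pullback along $A\to A/C_p$.

**Proposition 4.1.** *The module $U$ is a horizontal splitting, and its fiber at any point $x$ is stable under $\mathrm{End}(A_x)$. It is the unit root splitting: $\Phi$ maps $\sigma^*U$ isomorphically onto $U$, and no other complement to $\underline\omega$ is $\Phi$-stable.*

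*Proof.* By (3.5) and Lemma 3.1, the $\eta(\phi_j)$ form a horizontal basis of a complement to $\underline\omega$. Their construction commutes with base change. A homomorphism $g$ of ordinary abelian schemes induces a map between their coverings, so
$$g^*\eta(\phi)=\eta(\phi\circ g).$$
This gives stability under endomorphisms, including $\mathcal O_{\mathcal K}$. It also gives $\Phi:\sigma^*U\cong U$, because $A\to A/C_p$ is an isomorphism on étale quotients.

Consequently $\Phi$ is bijective on $H/\underline\omega$, and hence on any $\Phi$-stable complement $U'$. So $U'$ lies in the image of the $m$-th iterate of $\Phi$, which is $F^*$. Now $F^*$ kills $\underline\omega_G=V^*\underline\omega$, since $F^*V^*=N=0$. Its image is therefore $U$. Thus $U'=U$ modulo every $p^m$. ∎

### 4.3 Kummer classes and the Gauss–Manin connection

Let $Z$ be an $S$-scheme. By Kummer theory, an fppf $\mu_N$-torsor on $Z$ is Zariski locally the scheme of $N$-th roots of a unit $u$, unique up to an $N$-th power. Since $N=0$, the forms $du/u$ glue. This gives a homomorphism
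$$d\log:H^1(Z,\mu_N)\to\Omega^1_{Z/k}(Z),$$
which is functorial in $Z$ and takes values in closed forms.

For $P\in G(Z)$, the fiber $F^{-1}(P)$ is a $C_N$-torsor on $Z$. Push it out along $\chi_y$ and define
$$\kappa(y,P)=d\log\big(\chi_{y*}F^{-1}(P)\big).$$
This is functorial in $Z$. It is additive in $P$, since $P\mapsto F^{-1}(P)$ is the coboundary map of $0\to C_N\to A\to G\to0$. In particular, each $y'\in Y$ defines a point of $\ker V\subset G(S)$, and so a closed form $\kappa(y,y')$ on $S$.

**Proposition 4.2.** *For $y,y'\in Y$,*
$$\nabla\omega(y)=\sum_j\eta(\phi_j)\otimes\kappa(y,\gamma_j),\qquad KS\big(\omega(y)\otimes\omega(y')\big)=\kappa(y,y').$$

*Proof.* Take $Z=G$, and let $\tilde\omega=\kappa(y,\mathrm{id}_G)\in\Omega^1_{G/k}(G)$. This form is closed, and $P^*\tilde\omega=\kappa(y,P)$ for every point $P$ of $G$. Translation by $y'$ is the point $\mathrm{id}_G+y'\in G(G)$. By additivity, it changes $\tilde\omega$ by
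$$\kappa(y,y')=\sum_j\phi_j(y')\,\kappa(y,\gamma_j).$$

We claim that $\tilde\omega$ lifts $V^*\omega(y)$. Global relative $1$-forms on the abelian scheme $G$ are invariant, so it suffices to compare the two at the origin. The subgroup $C'=C_{N^2}/C_N$ of $G$ is mapped isomorphically onto $C_N$ by the étale map $V$. It therefore has the same cotangent space at the origin as $G$, and we may compare the two forms on $C'$.

Over $C'$, the torsor $F$ is $C_{N^2}\to C'$. For $t\in C_{N^2}$ and $t_0\in C_N$,
$$\chi_y(t+t_0)=\chi_y(t)\chi_y(t_0),\qquad\chi_y(t)^N=\chi_y(Nt)=\chi_y(VFt).$$
So the pushout of this torsor along $\chi_y$ is the torsor of $N$-th roots of $\chi_y\circ V$. Thus $\tilde\omega|_{C'}=V^*d\log\chi_y$, which proves the claim.

The first formula is now Lemma 3.1. Pairing it with $\omega(y')$ and using (3.5) gives the second. ∎

## 5. The $p$-adic differential operators

### 5.1 The Mumford object

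The Mumford object at a zero-dimensional cusp is a point of $\mathcal M$ over a ring $B$ of formal series $\sum c(h)q^h$. Here $h$ runs over a lattice of $p$-integral Hermitian matrices, and the $q^h$ are units. Up to prime-to-$p$ isogeny, it is Mumford's quotient of a split torus $\mathbb T$ by periods $q(Y)$, polarized by characters $\chi_y$ satisfying (3.2).

We need only the standard description of its $p$-power torsion ([Mu]; [FC, III.5–7]; [La, Section 4.5]):

* There is an exact sequence $0\to\mathbb T[N]\to A[N]\to Y/N\to0$, whose fiber over $y'$ is the torsor of $N$-th roots of $q(y')$.
* The Weil pairing between $\mathbb T[N]$ and $Y/N$ is given by the $\chi_y$. That is, (3.3) holds on $\mathbb T[N]$.

This description makes the Mumford object a point of $\mathrm{Ig}$ modulo each $p^m$. The $q$-expansion of a $p$-adic form is its value at this point, in the frame $\omega_{\mathrm{can}}$.

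### 5.2 The operator $\theta$

The frame $\omega_{\mathrm{can}}$ identifies the product of tensor algebras $T(\underline\omega^-)\otimes T(\underline\omega^+)$ with
$$\mathfrak R=\mathcal O_{\mathrm{Ig}}\otimes R_0\langle T_1,\dots,T_n\rangle\otimes R_0\langle T_1,\dots,T_n\rangle .$$
Since the tower is étale over $\mathcal M$, the forms $\kappa_{ij}=KS(\omega_j^-\otimes\omega_i^+)$ are a basis of its differentials. Let $\theta_{ij}$ be the dual $R_0$-derivations of $\mathcal O_{\mathrm{Ig}}$. Letting them act on coefficients, define
$$\theta f=\sum_{i,j}\theta_{ij}(f)\cdot(T_j\otimes T_i). \tag{5.1}$$
This makes sense for $f\in\mathfrak R$, and also for the coordinate vector of a form of any weight $\rho$.

**Theorem 5.1.** *The derivations $\theta_{ij}$ commute, and $\theta$ has the following properties.*

1. *$D_p\circ\omega_{\mathrm{can}}=\omega_{\mathrm{can}}\circ\theta$.*
2. *On $\mathfrak R$, the map $\theta$ is homogeneous of bidegree $(1,1)$.*
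3. *It induces a derivation of the commutative algebra $\mathcal O_{\mathrm{Ig}}\otimes R_0[T_1,\dots,T_n]\otimes R_0[T_1,\dots,T_n]$.*
4. *At each cusp, if $f(q)=\sum_h c(h)q^h$, then*
$$(\theta f)(q)=\sum_h\Big(\sum_{i,j}h_{ij}\,c(h)\cdot(T_j\otimes T_i)\Big)q^h .$$

In [E], the algebra in (3) is placed inside $\mathfrak R$ by symmetrization. We regard it as a quotient of $\mathfrak R$, so that its product is the induced one.

*Proof.* By Proposition 4.2, $\nabla\omega_i^\pm\in U\otimes\Omega$. So in the canonical frame, $\nabla_Uf=df=\sum\theta_{ij}(f)\kappa_{ij}$. Applying $KS^{-1}$ gives (1). Statements (2) and (3) are immediate from (5.1).

By Proposition 4.2 and (3.4), $\kappa_{ij}$ is the coefficient of $\bar y_i'y_j$ in $\kappa(y,y')$. In particular the $\kappa_{ij}$ are closed, so the dual derivations commute.

For (4), work modulo $N=p^m$. On the Mumford object, $F^{-1}(y')$ is the torsor of $N$-th roots of $q(y')$. By the definition of $\kappa$ and (3.2), the form $\kappa(y,y')$ pulls back to $d\log q^{h(y,y')}$.

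Let $\partial_{ab}$ be the derivation of $B/N$ that multiplies the coefficient of $q^h$ by $h_{ab}$. Its value on this form is
$$h(y,y')_{ab}=\bar y'_ay_b+\bar y_ay'_b .$$
Its value on $\kappa_{ij}$ is therefore $\delta_{ai}\delta_{bj}$. Pull back $df=\sum\theta_{ij}(f)\kappa_{ij}$ to $B/N$ and evaluate on $\partial_{ab}$. We obtain $\partial_{ab}(f(q))=(\theta_{ab}f)(q)$. As $m$ is arbitrary, (4) follows. ∎

**Remark 5.2.** One may also require $p$-adic forms to extend over the boundary of a toroidal compactification. The Igusa tower extends there as a pro-étale cover, together with $\omega_{\mathrm{can}}$ [Hi, Chapter 8]. Also, $KS$ extends to an isomorphism onto the logarithmic differentials [La, Theorem 6.4.1.1]. So the $\theta_{ij}$ are logarithmic vector fields, and they preserve this requirement.

## 6. The algebraicity theorem

**Theorem 6.1.** *Let $f$ be an automorphic form of weight $\rho$ over $R$, and let $r\ge0$. For each $x\in\mathcal M(R)$ and each splitting $W$ of $H_x$, there is an element $f^{(r)}(x,W)$ of the $R$-module $x^*\mathcal E_{\rho\otimes\tau^r}$ with the following properties.*

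*(†) If $R\to\mathbb C$ is a homomorphism with $W\otimes\mathbb C=\overline{\underline\omega}_x$, then $f^{(r)}(x,W)$ maps to $(D_\infty^rf)(x)$.*

*(‡) If $R\to R_0$ is a homomorphism for which $x$ has ordinary reduction and $W\otimes R_0=U_x$, then $f^{(r)}(x,W)$ maps to $(D_p^rf)(x)$.*

*The same holds after projection to any quotient representation of $\rho\otimes\tau^r$.*

*Proof.* Splittings are parametrized by an affine bundle $\mathrm{Spec}\,\mathcal N\to\mathcal M_R$. Locally on $\mathcal M_R$, choose a basis $(v,w)$ of $H^+$ in which the row vector $v$ is a basis of $\underline\omega^+$. Write
$$\nabla v=va+wa',\qquad\nabla w=vb+wb',$$
where $a,a',b,b'$ are matrices of algebraic $1$-forms. A complement to $\underline\omega^+$ is spanned by $w+vs$ for a unique matrix $s$, and
$$\nabla(w+vs)=v(ds+as+b)+w(a's+b').$$
So the complement is horizontal exactly when
$$ds=sa's+sb'-as-b. \tag{6.1}$$

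The same applies to $H^-$, and $\mathcal N$ is locally the polynomial algebra on the entries of the two matrices $s$. Hence (6.1) defines the unique extension of $d$ to a derivation $\mathcal N\to\mathcal N\otimes\Omega$ for which the tautological splitting $U_0$ is horizontal. By uniqueness, these local derivations glue. Put $f^{(r)}=D_{U_0}^rf$, and evaluate it at the $R$-point $(x,W)$ of $\mathrm{Spec}\,\mathcal N$.

Any horizontal splitting $U'$ over an algebra $\mathcal F$ also satisfies (6.1). Its classifying map $\mathcal N\to\mathcal F$ therefore commutes with $d$, and carries $f^{(r)}$ to $D_{U'}^rf$. Apply this to the splittings of Propositions 3.2 and 4.1, and evaluate at $x$. This gives (†) and (‡). The last assertion follows by applying the projection to both sides. ∎

By Remark 2.1, applied to $U_0$, the element $f^{(r)}(x,W)$ is the algebraically defined value in [E, Section 7.2].

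## 7. Splittings for CM abelian varieties

Let $R\subset\overline{\mathbb Q}\subset\mathbb C$ be a base ring, and let $R_0$ be a $p$-adically complete $R$-algebra. Let $x\in\mathcal M(R)$ have ordinary reduction over $R_0$. Consider the condition

> (CM) Some $e\in\mathrm{End}(A_x)\otimes R$ acts as $1$ on $\underline\omega_x$ and as $0$ on $H_x/\underline\omega_x$.

It holds at all the points treated in [E, Section 10], which are of three kinds.

1. $A_x$ has complex multiplication by $\mathcal O_E\times\mathcal O_{E'}$, where $E$ and $E'$ are products of CM fields containing $\mathcal K$. The CM type extends the given embedding of $\mathcal K$ on $E$, and its conjugate on $E'$.
2. The point $x$ comes from $U(n)\times U(n)$, so that $A_x$ is a product of abelian schemes of signatures $(n,0)$ and $(0,n)$.
3. $A_x$ has complex multiplication by $\mathcal O_E$, where $E$ is a CM field unramified at $p$, and $R$ contains the conjugates of $\mathcal O_E$.

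In the first two cases, the endomorphism $a=(\alpha,\bar\alpha)$ acts as $\alpha$ on $\underline\omega_x$ and as $\bar\alpha$ on $H_x/\underline\omega_x$. So we take $e=(a-\bar\alpha)/(\alpha-\bar\alpha)$. In the third case, $\mathcal O_E\otimes R$ is a product of copies of $R$ indexed by the embeddings of $E$, and we take the idempotent of the CM type.

**Theorem 7.1.** *Suppose that $x$ satisfies (CM). Then $W=\ker(e\mid H_x)$ is a splitting satisfying the hypotheses of both (†) and (‡).*

*In particular, let $\ell$ be a frame at $x$ over $R$. Let $\tilde x\in\mathrm{Ig}(R_0)$ lift $x$, and write $\ell=\omega_{\mathrm{can}}(\tilde x)\,c$ with $c\in (GL_n\times GL_n)(R_0)$. Then for every automorphic form $f$ of weight $\rho$ over $R$ and every $r\geq 0$,*
$$(D_\infty^rf)(x,\ell)=(\rho\otimes\tau^r)(c)^{-1}\,(\theta^rf)(\tilde x),$$
*in the sense that both sides are images of one vector with entries in $R$. The same holds after projection to any quotient representation of $\rho\otimes\tau^r$.*

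*Proof.* By (CM), $e$ is a projector of $H_x$ onto $\underline\omega_x$, so $W$ is a complement. After any extension of scalars, an $e$-stable complement $W'$ satisfies $eW'\subset W'\cap\underline\omega_x=0$, and so equals $W$.

The antiholomorphic subspace is stable under endomorphisms, and so is $U_x$ by Proposition 4.1. Hence $W\otimes\mathbb C=\overline{\underline\omega}_x$ and $W\otimes R_0=U_x$. The first equality also shows that $W$ is $\mathcal O_{\mathcal K}$-stable.

By Theorem 5.1(1), the right side of the displayed formula is $(D_p^rf)(x,\ell)$. By Theorem 6.1, both sides are images of the coordinate vector of $f^{(r)}(x,W)$ in the frame $\ell$. ∎
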